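\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\rate}{\mathfrak{Rate}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}{\mathsf{s}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{Finite-Time Behavior of Closed Multiclass Queuing Networks:\\
Mixing Time, Queue Length Bounds and Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

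\begin{abstract}
Closed multiclass networks model systems in which a finite population of users, jobs or vehicles circulates among shared resources. Their steady state has been known in product form since 1975, but little is known about the time needed to reach it. We give finite-time Chi-square bounds for every closed network of processor-sharing stations with nondecreasing service speeds. The numbers of stations, servers and classes are arbitrary, as are the routes and the phase-type service laws. With $N$ customers, the mixing rate is at least $0.6\,\kappa/N^2$, where $\kappa$ is the rate of a customer who is alone in the network. The order $N^{-2}$ is optimal. This proves polynomial mixing, which Chen and O'Cinneide established in special cases in 1998, and gives a fully polynomial randomized approximation scheme for the normalizing constant of multiclass, multiserver product-form networks. When all offered loads are below capacity, the rate formula of a single Erlang-C queue bounds the rate of the whole network, whatever its size. At arbitrary loads, we bound the relaxation time, up to logarithmic factors, by the queue length covariances and mean delays of the network and its subpopulations.

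The proofs rest on a Bochner identity whose curvature term is nonnegative when service speeds are nondecreasing. It implies that the queue length vector becomes log-concave after Gamma smoothing. An induction over customers then converts isoperimetry for this continuous law into a spectral gap for the network.
\end{abstract}

\section{Introduction}

Queuing models of service systems are mostly used through their stationary distributions, and such use is justified only after the initial state has been forgotten. For the Erlang-C queue with $n$ unit-rate servers and arrival rate $\lambda$, \citet{NVM} gave explicit Chi-square bounds on this forgetting. The rate has order $\min\{1,(\sqrt n-\sqrt\lambda)^2\}$, with a phase transition at the Halfin--Whitt scaling. They propose carrying such bounds beyond birth-and-death chains, and identify the construction of a Lyapunov function as the main obstacle.

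We take up this problem for closed multiclass networks of multiserver stations \citep{BCMP,Kelly}, a basic model of computer performance analysis. Several features make them harder than one queue. The fixed populations make the queue lengths dependent in steady state. Stations can be permanently overloaded. Customers of different classes compete, so the usual monotone couplings are not available. Finally, customers attract one another, because a long queue retains each of its members for longer. Attractive systems can be metastable, and polynomial mixing is not evident. Even evaluating the product form is difficult: the standard exact algorithms take time exponential in the number of classes or of stations \citep{RL,CG}.

\subsection{Contributions}

Let $\pi_t$ be the law of the network at time $t$ and $\pi$ its stationary law. Following \citet{NVM}, we study the largest number $\rate$ such that
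\begin{equation}\label{eq:rate}
\chi(\pi_t,\pi)\le e^{-\rate\, t}\,\chi(\pi_0,\pi)\qquad\text{for all }\pi_0\text{ and }t\ge0 .
\end{equation}
Table~\ref{tab} summarizes our three bounds.

\begin{itemize}
\item \textbf{Polynomial mixing of every network.} Theorem~\ref{thm:any} gives $\rate\ge0.6\,\kappa/N^2$. Apart from the single-customer rate $\kappa$, the bound involves neither the loads nor the numbers of classes and stations.
\item \textbf{The Erlang-C formula for networks.} Below capacity, Theorem~\ref{thm:under} gives a bound with no dependence on the size of the network. Square-root staffing at each station yields a rate of order $\kappa$.
\item \textbf{Relaxation from steady-state data.} At any load, Theorem~\ref{thm:cov} bounds $1/\rate$ from above and below by stationary covariances and mean delays.
\item \textbf{Finite-time statistics and sampling.} We deduce bounds on the mixing time, mean queue lengths and tails, and a fully polynomial randomized approximation scheme (FPRAS) for the normalizing constant.
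\end{itemize}

\begin{table}[ht]
\centering\small
\caption{Bounds for a network of $d$ Erlang-C stations. Station $j$ has $n_j$ servers and offered load $\alpha_j$. The remaining symbols are defined in Section~\ref{sec:main}.}\label{tab}
\medskip
\begin{tabular}{|l||l|l|}
\hline
Regime & Lower bound on $\rate/\kappa$ & Technique\\\hline\hline
Any load & $0.6\min\{1,\underline n/N^2\}$ & Bounded perturbation\\\hline
Below capacity & $\min\{1/2,\ \min_j(\sqrt{n_j}-\sqrt{\alpha_j})^2\}$ & One-station Lyapunov function\\\hline
Given covariances & $c\,/\max_B\log(2d)\,(\Theta(B)+\ell\,W(B))$ & Gamma smoothing and induction\\\hline
\end{tabular}
\end{table}

\textbf{Tightness of the bounds}: The first bound has the right order for two identical stations. The term $(\sqrt n-\sqrt\alpha)^2$ in the second is attained in the Erlang-C limit. The third is sharp up to logarithms for the slowest subpopulation, under the conditions given after Theorem~\ref{thm:cov}. Without monotone speeds, the rate can be exponentially small.

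\subsection{Our approach: The Bochner method}

We label the customers and compute the squared norm of the generator applied to a function. The result is a sum of squares of second differences plus a curvature term. This is the Bakry--\'Emery method in the discrete form of \citet{BCDP}. Our main observation is that the attraction between customers contributes a matrix of rank one at each station, whatever their classes. The remaining curvature in that direction is the increment of the station's total speed. A saturated station is therefore flat, but never negatively curved.

\textbf{Handling of the flat directions}: We do this in three ways.
\begin{itemize}
\item \textbf{Perturbation.} We add curvature of order $N^{-2}$ and apply the comparison principle of \citet{HolleyStroock}.
\item \textbf{Drift.} We use the second differences to move away from saturation, as in the criterion of \citet{Helffer}. This needs a Lyapunov function for one station at a time, not for the network.
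\item \textbf{Smoothing and induction.} We smooth the queue lengths into a log-concave law and apply the bound of \citet{Klartag}. This controls the network outside a rare set. An induction over customers removes the exceptional set. It plays the role that the theorem of \citet{Milman} plays in continuous space. Applying a Poincar\'e inequality to the derivatives of an eigenfunction is an idea found in \citet{Garland} and \citet{Klartag}.
\end{itemize}

\subsection{Related works}

\textbf{$M/M/n$ queue:} Rates were obtained by \citet{vanDoorn}, \citet{GG} and \citet{NVM}. The test function in our proof of Theorem~\ref{thm:under} is a truncation of the one behind van Doorn's bound.

\textbf{Open single-class networks:} \citet{IM}, \citet{LS} and \citet{MX} bound the spectral gap of Jackson networks, and \citet{DW} find the rate for single-server queues in series. In these models the stationary queue lengths are independent.

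\textbf{Closed single-class networks:} These are zero-range processes. \citet{Morris} found the order of the gap for identical single-server stations on the complete graph and the torus. \citet{BCDP} treated uniformly increasing speeds. \citet{HS} separated the role of the routing from that of the speeds, and our Lemma~\ref{lem:compare} is the multiclass form of their identity. \citet{KM} gave an FPRAS for one class with multiserver stations.

\textbf{Closed multiclass networks:} \citet{CO} proposed to simulate a simplified ``regularized'' network that has the same steady state, and proved polynomial mixing in special cases. To our knowledge the general case has remained open. For single-server and infinite-server stations, the normalizing constant has a Gamma integral representation \citep{MM}, which \citet{RTW} used for Monte Carlo integration. That integrand is log-concave, a fact of the kind exploited by \citet{Barvinok} and developed in the theory of Lorentzian polynomials \citep{BH}. We derive log-concavity for all nondecreasing speeds from the Bochner identity. We know of no earlier FPRAS that allows arbitrarily many classes and multiserver stations.

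\subsection{Notations}

We write $[N]=\{1,\dots,N\}$, $\langle f,g\rangle_\pi=\E_\pi[fg]$ and $\osc(f)=\max f-\min f$. Logarithms are natural. The letters $c$ and $C$ in bounds denote positive universal constants, which may change from line to line.

\section{Preliminaries}

Let $\chi(\mu,\pi)^2=\Var_\pi(\mu/\pi)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
|\E_\mu g-\E_\pi g|\le\chi(\mu,\pi)\sqrt{\Var_\pi(g)},\qquad \mu(A)\le(1+\chi(\mu,\pi))\sqrt{\pi(A)} .
\end{equation}
In particular, the total variation distance is at most $\chi/2$.

For an irreducible finite chain with generator $\cL$, reversible or not, the density $h_t=\pi_t/\pi$ satisfies $\frac{d}{dt}\Var_\pi(h_t)=2\langle h_t,\cL h_t\rangle_\pi$. Gronwall's inequality and differentiation at $t=0$ give
\begin{equation}\label{eq:var}
\rate=\inf_{f\text{ nonconstant}}\frac{\langle f,-\cL f\rangle_\pi}{\Var_\pi(f)} .
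\end{equation}
The following result is used only for Theorem~\ref{thm:cov}.

\begin{prop}[\citealp{Klartag}]\label{prop:kls}
There is a universal constant $C_0$ such that, for every random vector $U$ in $\mathbb R^d$ with a log-concave density and every bounded locally Lipschitz function $F$,
\[
\Var F(U)\le C_0\log(2d)\,\|\Cov(U)\|_{\rm op}\,\E|\nabla F(U)|^2 .
\]
\end{prop}

\section{Model and Main Results}\label{sec:main}

\subsection{Model}

There are $d$ stations and $N$ customers. Customer $a$ has a finite state space $\cS_a$, and each state $z$ is located at a station $\st(z)\in[d]$. When alone in the network, customer $a$ moves according to an irreducible generator $Q_a$ with stationary law $p_a$. A state can record a class, a position along a route and a phase of service. Thus each customer may have its own routing and its own phase-type service requirements.

In a configuration $\sigma=(\sigma_1,\dots,\sigma_N)$, let $y_j$ be the number of customers at station $j$. A station holding $k$ customers works at total speed $r_j(k)$, which they share equally. We assume
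\[
r_j(0)=0,\qquad 1=r_j(1)\le r_j(2)\le\cdots,
\]
where $r_j(1)=1$ is a normalization that can be absorbed into the $Q_a$. Put
\[
\delta_j(k)=r_j(k)/k,\qquad \Delta_j(k)=r_j(k)-r_j(k-1).
\]
Customer $a$ at station $j$ has speed $v_a(\sigma)=\delta_j(y_j)$, and the network has generator
\[
\cL f=\sum_{a}v_a\,Q_af,
\]
where $Q_a$ acts on the coordinate $\sigma_a$. We exclude the trivial case of a single configuration. The stationary law is the product form
\begin{equation}\label{eq:pi}
\pi(\sigma)=\frac{w(\sigma)}{Z}\prod_ap_a(\sigma_a),\qquad w(\sigma)=\prod_{j=1}^d\prod_{k=1}^{y_j}\frac1{\delta_j(k)} .
\end{equation}

An \emph{Erlang-C station} has $r_j(k)=\min\{k,n_j\}$ for an integer $n_j\ge1$. An infinite-server station is represented by $n_j=N$. With one class and exponential service, the queue length process is the same as under first-come-first-served. More generally, the counts of customers by class and state form a Markov projection of our chain, so all our lower bounds on $\rate$ apply to them.

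Let $\kappa$ and $\bar\kappa$ be the best constants such that, for all $a$ and $g$,
\begin{equation}\label{eq:kappa}
\kappa\Var_{p_a}(g)\le\langle g,-Q_ag\rangle_{p_a}\le\bar\kappa\Var_{p_a}(g).
\end{equation}
By \eqref{eq:var}, $\kappa$ is the smallest mixing rate of a lone customer. In the \emph{regularized network}, a lone customer redraws its state from $p_a$ at rate one. This network is reversible, has the same law $\pi$, and has $\kappa=\bar\kappa=1$.

Finally, let $p_*=\min_{a,z}p_a(z)$ and $m_j=\E_\pi y_j$. The \emph{offered load} of station $j$ is
\[
\alpha_j=\sum_a\ \sum_{z:\,\st(z)=j}p_a(z),
\]
its mean population in the absence of congestion.

\subsection{Main Results}

\begin{theorem}\label{thm:any}
Every network as above satisfies
\[
\rate\ge\frac{\kappa}{\sqrt e\,N^2}.
\]
If all stations are Erlang-C stations and $\underline n=\min\{n_j:n_j<N\}$, with $\min\emptyset=\infty$, then
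\[
\rate\ge\frac{\kappa}{\sqrt e}\min\Big\{1,\frac{\underline n}{N^2}\Big\}.
\]
\end{theorem}

Below capacity, the dependence on $N$ disappears.

\begin{theorem}\label{thm:under}
Suppose that all stations are Erlang-C stations, and that $\alpha_j<n_j$ whenever $n_j<N$. Then
\[
\rate\ge\kappa\min\Big\{\frac12,\ \min_{j:\,n_j<N}\big(\sqrt{n_j}-\sqrt{\alpha_j}\big)^2\Big\}.
\]
\end{theorem}

For example, if $n_j\ge\alpha_j+\beta\sqrt{n_j}$ at every station with $n_j<N$, then $\rate\ge\kappa\min\{1/2,\beta^2/4\}$.

At general loads, the relevant quantities are
\[
\Theta=\max_{\theta\ne0}\frac{\Var_\pi(\sum_j\theta_jy_j)}{\sum_jn_j\theta_j^2},\qquad W=1+\max_j\frac{m_j}{n_j}.
\]
The first measures the largest fluctuation of the queue lengths relative to capacity. The second measures the slowdown at the most congested station. For $B\subseteq[N]$, write $\Theta(B)$ and $W(B)$ for their values when only the customers in $B$ are present.

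\begin{theorem}\label{thm:cov}
Suppose that all stations are Erlang-C stations, and let $\ell=\log(2Nd/p_*)$. Then
\[
\frac{\Theta}{\bar\kappa}\ \le\ \frac1{\rate}\ \le\ \frac{C\log(2d)}{\kappa}\,\max_{B\subseteq[N]}\big(\Theta(B)+\ell\,W(B)\big).
\]
If no customer is at any one station with stationary probability above $1/2$, then also $1/\rate\ge W/(3\bar\kappa)$.
\end{theorem}

The theorem applies to each subpopulation. Suppose that $\bar\kappa/\kappa$ is bounded, and that the subpopulation maximizing $W(B)$ satisfies the last condition. Then the largest relaxation time among subpopulations equals $\max_B(\Theta(B)+W(B))/\kappa$ up to the factor $\ell\log(2d)$.

As a check, take one class, $d$ identical single-server stations, uniform routing and $N=\rho d$. Then $\Theta=\rho(1+\rho)d/(d+1)$ and $W=1+\rho$. We recover, up to logarithms, the order $(1+\rho)^2$ found by \citet{Morris}.

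\subsubsection{Finite-time Corollaries}

The proofs of the following three results are in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:mix}
In a network of Erlang-C stations, from any initial law, $\chi(\pi_t,\pi)\le\varepsilon$ as soon as
\[
t\ge\frac1{\rate}\Big(\frac N2\log\frac N{p_*}+\log\frac1\varepsilon\Big).
\]
\end{corollary}

\begin{corollary}\label{cor:stat}
Let $\chi_t=e^{-\rate\,t}\chi(\pi_0,\pi)$. For every network, station $j$ and $x>0$,
\[
|\E_{\pi_t}y_j-m_j|\le\chi_t\sqrt{\Var_\pi(y_j)},\qquad
\Prob_{\pi_t}\big[y_j\ge x(m_j+1)\big]\le\sqrt{2e}\,(1+\chi_t)\,e^{-x/2}.
\]
\end{corollary}

Consider next the usual description of a closed product-form network. Class $i$ has population $N_i$ and rational demands $D_{ij}\ge0$, with $D_i=\sum_jD_{ij}>0$. Station $j$ has $n_j$ servers. The normalizing constant is
\[
G=\sum_{x}\ \prod_j\Big(\frac{y_j!}{\prod_{k\le y_j}\min\{k,n_j\}}\prod_i\frac{D_{ij}^{x_{ij}}}{x_{ij}!}\Big),
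\]
where $x$ ranges over nonnegative integer matrices with row sums $N_i$, and $y_j=\sum_ix_{ij}$. This formula also covers the first-come-first-served stations of \citet{BCMP}.

\begin{corollary}\label{cor:fpras}
There is a randomized algorithm that approximates $G$ within a factor $1\pm\varepsilon$ with probability at least $1-\zeta$. Its running time is polynomial in $N=\sum_iN_i$, $1/\varepsilon$, $\log(1/\zeta)$ and the input length.
\end{corollary}

Class throughputs are ratios of such constants, so they too can be approximated to any relative accuracy.

\subsection{Tightness of the rates}\label{sec:tight}

\textbf{Any load.} Take a regularized network with two $n$-server stations, $p_a=(1/2,1/2)$ and $N\ge4n$. By \eqref{eq:pi},
\begin{equation}\label{eq:two}
\pi(y_1=k)\ \propto\ \Big(\prod_{i\le k}r(i)\prod_{i\le N-k}r(i)\Big)^{-1}.
\end{equation}
This is constant for $n\le k\le N-n$ and no larger elsewhere. Each atom is therefore at most $2/N$, and $\Var(y_1)\ge cN^2$. Theorem~\ref{thm:cov} gives $\rate\le Cn/N^2$. For $n=1$, the process $y_1$ is a symmetric walk on a path, so $0.6/N^2\le\rate\le5/N^2$.

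\textbf{Below capacity.} Let each customer alternate between an infinite-server station, left at rate $\lambda/N$, and an $n$-server station with unit service rate, where $\lambda<n$. Then $\kappa=1+\lambda/N$ and the offered load is $\lambda/\kappa$. As $N\to\infty$, the bound of Theorem~\ref{thm:under} tends to $\min\{1/2,(\sqrt n-\sqrt\lambda)^2\}$.

The stationary law and the transition rates of the queue converge to those of the Erlang-C model. Testing \eqref{eq:var} on eventually constant functions shows that $\limsup_N\rate$ is at most the Erlang-C gap, which is at most $(\sqrt n-\sqrt\lambda)^2$ \citep{NVM}. The bound is thus asymptotically exact whenever this quantity is at most $1/2$.

\textbf{Monotonicity is needed.} In \eqref{eq:two}, let $N$ be even and take $r(k)=2$ for $2\le k\le N/2$, and $r(k)=1$ for the other $k\ge1$. Then $\pi(y_1=N/2)\le2^{1-N/2}$. This value of $y_1$ separates two symmetric halves of the state space, so $\rate$ is exponentially small.

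\section{The Bochner method}\label{sec:method}

In this section the speeds are positive and nondecreasing, but $r_j(1)$ need not equal one.

Let $\Pi_a$ average the coordinate $\sigma_a$ with respect to $p_a$, and put $\nabla_a=I-\Pi_a$. The regularized network has generator $\cL_0=-\sum_av_a\nabla_a$. For a population $B\subseteq[N]$, we write $w_B$, $Z_B$ and $\pi_B$ for the objects in \eqref{eq:pi}. We write $\cE_B$ and $\gamma(B)$ for the Dirichlet form and spectral gap of the regularized network. If there is only one configuration, $\gamma(B)=\infty$. The index $B$ is omitted when it is clear.

Removing customer $a$ multiplies the weight by its speed: $v_aw_B=w_{B\setminus a}$. Equivalently,
\begin{equation}\label{eq:palm}
v_a\,\pi_B=X_a\ p_a\otimes\pi_{B\setminus a},\qquad X_a=\frac{Z_{B\setminus a}}{Z_B}=\E_{\pi_B}v_a .
\end{equation}
This identity shows that $\pi$ is stationary. Let $f_{a,z}$ denote $\nabla_af$ with $\sigma_a$ fixed at $z$, viewed as a function of the other customers. Then \eqref{eq:palm} gives
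\begin{equation}\label{eq:dir}
\cE_B(f,g)=\sum_a\E_{\pi_B}[v_a\nabla_af\,\nabla_ag],\qquad
\cE_B(f,f)=\sum_{a,z}X_ap_a(z)\,\E_{\pi_{B\setminus a}}[f_{a,z}^2].
\end{equation}
In the first formula, $\nabla_af$ may be replaced by $f-c_a$ for any function $c_a$ that does not depend on $\sigma_a$.

\begin{lemma}\label{lem:compare}
$\kappa\,\gamma([N])\le\rate\le\bar\kappa\,\gamma([N])$.
\end{lemma}

\begin{proof}
By \eqref{eq:palm}, $\langle f,-\cL f\rangle_\pi=\sum_aX_a\E_{\pi_{[N]\setminus a}}\langle f,-Q_af\rangle_{p_a}$. Apply \eqref{eq:kappa} to each term, and then \eqref{eq:var}.
\end{proof}

It therefore suffices to study $\cL_0$. Given a configuration and a vector $F=(F_a)$, let $\bar F_j$ be the average of $F_a$ over the customers at station $j$. Define the curvature form
\begin{equation}\label{eq:curv}
\cC(F)=\sum_{j:\,y_j\ge1}\delta_j(y_j)\Big[\delta_j(y_j-1)\sum_{a\text{ at }j}(F_a-\bar F_j)^2+\Delta_j(y_j)\,y_j\bar F_j^2\Big].
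\end{equation}
When $y_j=1$ the inner sum vanishes, so the value assigned to $\delta_j(0)$ is irrelevant. Note that $\cC\ge0$.

\begin{theorem}[Bochner identity]\label{thm:bochner}
For every population $B$ and function $f$,
\[
\E_{\pi_B}[(\cL_0f)^2]=\sum_{a,z}X_ap_a(z)\,\cE_{B\setminus a}(f_{a,z},f_{a,z})+\E_{\pi_B}\cC(\nabla f).
\]
\end{theorem}

\begin{proof}
Put $F_a=\nabla_af$, and for $a\ne b$ let $v_{ab}=w_{B\setminus\{a,b\}}/w_B$. If $a$ and $b$ are at different stations, then $v_{ab}=v_av_b$. If both are at station $j$, then $v_{ab}=\delta_j(y_j)\delta_j(y_j-1)$.

Write $(\cL_0f)^2=\sum_{a\ne b}v_{ab}F_aF_b+R$. The remainder $R$ involves only customers at a common station. Dropping the index $j$, a station with $y$ customers contributes
\begin{align*}
&\delta(y)^2\sum_aF_a^2+\delta(y)\big(\delta(y)-\delta(y-1)\big)\sum_{a\ne b}F_aF_b\\
&\qquad=\delta(y)\Big[\delta(y-1)\sum_aF_a^2+\big(\delta(y)-\delta(y-1)\big)y^2\bar F^2\Big].
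\end{align*}
Now use $\sum_aF_a^2=\sum_a(F_a-\bar F)^2+y\bar F^2$ and $y\delta(y)-(y-1)\delta(y-1)=\Delta(y)$. This gives $R=\cC(F)$.

Let $P=\bigotimes_ap_a$. The function $w_{B\setminus\{a,b\}}$ depends on neither $\sigma_a$ nor $\sigma_b$. Also, $\nabla_a$ and $\nabla_b$ are commuting orthogonal projections in $L^2(p_a\otimes p_b)$. Hence
\[
\E_{\pi_B}[v_{ab}F_aF_b]=Z_B^{-1}\E_P\big[w_{B\setminus\{a,b\}}(\nabla_b\nabla_af)^2\big].
\]
Summing over $b\ne a$ gives $X_a\sum_zp_a(z)\cE_{B\setminus a}(f_{a,z},f_{a,z})$.
\end{proof}

We draw three consequences, proved in Appendix~\ref{app:found}. The first is a discrete analogue of the inequality of \citet{BL}.

\begin{prop}\label{prop:bl}
Suppose that all $\Delta_j(k)$ are positive. Let $F_a=f-c_a$, where $c_a$ does not depend on $\sigma_a$. Then
\[
\Var_\pi(f)\le\E_\pi\sum_{j:\,y_j\ge1}\Big[\frac{\delta_j(y_j)}{\delta_j(y_j-1)}\sum_{a\text{ at }j}(F_a-\bar F_j)^2+\frac{r_j(y_j)}{\Delta_j(y_j)}\,\bar F_j^2\Big].
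\]
\end{prop}

For the second, fix reals $M_j\ge0$. Draw $\sigma$ from $\pi$. Given $\sigma$, let $u_1,\dots,u_d$ be independent Gamma variables, where $u_j$ has shape $y_j+M_j+1$ and scale one.

\begin{prop}[Gamma smoothing]\label{prop:gamma}
Given $u$, the configuration $\sigma$ has the stationary law of the network with the same $p_a$ and with speeds
\begin{equation}\label{eq:post}
r_j^u(k)=r_j(k)(k+M_j)/u_j .
\end{equation}
Moreover $\Cov(y\mid u)\preceq\diag\big(\E[y_j+M_j\mid u]\big)$, and $u$ has a log-concave density. Consequently
\begin{equation}\label{eq:tail}
\pi\big(y_j\ge x(m_j+1)\big)\le2e^{1-x}\qquad(x>0).
\end{equation}
\end{prop}

The third says that an eigenfunction cannot hide on a rare set unless a smaller population is almost as slow.

\begin{prop}[Removing a customer]\label{prop:ind}
Suppose that all stations are Erlang-C stations and $\gamma(B)<\infty$. Then $\gamma(B)\le1$. Let $f$ be an eigenfunction of $-\cL_0$ with eigenvalue $\gamma(B)$ and $\E_{\pi_B}f^2=1$. At least one of the following holds:
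\begin{enumerate}
\item[(i)] $\gamma(B)\ge\big(1-\frac1{2N}\big)\min_{a\in B}\gamma(B\setminus a)$;
\item[(ii)] $\langle f,1_{\{\sigma_a=z\}}\rangle_{\pi_B}^2\ge p_*^2/(2N^3)$ for some $a\in B$ and $z\in\cS_a$.
\end{enumerate}
\end{prop}

\section{Proof of main results}

By Lemma~\ref{lem:compare}, we need only bound $\gamma=\gamma([N])$. We use repeatedly that if $\E_\pi(\cL_0f)^2\ge\theta\,\cE(f,f)$ for all $f$, then $\gamma\ge\theta$. This follows by taking $f$ to be an eigenfunction.

\subsection{Regime 1: Any load}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Consider the speeds $\tilde r_j(k)=r_j(k)\big(1+(k-1)/N^2\big)$, and mark the associated objects with a tilde. Their increments are
\[
\tilde\Delta_j(k)=\Delta_j(k)\Big(1+\frac{k-2}{N^2}\Big)+\frac{r_j(k)}{N^2}.
\]
Let $\theta$ be the minimum of $\tilde\Delta_j(k)$ over all $j$ and $1\le k\le N$. In general $\theta\ge1/N^2$. At an Erlang-C station, $\tilde\Delta_j(k)\ge1$ for $k\le n_j$ and $\tilde\Delta_j(k)=n_j/N^2$ for $k>n_j$. So in the Erlang-C case $\theta\ge\min\{1,\underline n/N^2\}$.

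Each $\tilde\delta_j(k)$ is an average of increments and so is at least $\theta$. By \eqref{eq:curv}, $\tilde\cC(F)\ge\theta\sum_a\tilde v_aF_a^2$. Theorem~\ref{thm:bochner} now gives $\tilde\gamma\ge\theta$.

Since $\sum_jy_j(y_j-1)/2\le N^2/2$, we have $e^{-1/2}w_B\le\tilde w_B\le w_B$ for every population $B$. With $P=\bigotimes_ap_a$, it follows that
\begin{align*}
Z\Var_\pi(f)&=\min_c\E_P[w(f-c)^2]\le\sqrt e\,\min_c\E_P[\tilde w(f-c)^2]\\
&\le\frac{\sqrt e}{\theta}\sum_a\E_P\big[\tilde w_{[N]\setminus a}(\nabla_af)^2\big]\le\frac{\sqrt e}{\theta}\,Z\,\cE(f,f).
\end{align*}
Hence $\gamma\ge\theta/\sqrt e$.
\end{proof}

\subsection{Regime 2: Below capacity}

Let $\theta$ be the minimum appearing in Theorem~\ref{thm:under}. The following drift lemma concerns a single station.

\begin{lemma}\label{lem:drift}
Under the assumptions of Theorem~\ref{thm:under}, for every $B\subsetneq[N]$, station $j$ and function $h$,
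\[
\cE_B(h,h)+\E_{\pi_B}\big[\Delta_j(y_j+1)h^2\big]\ge\theta\,\E_{\pi_B}h^2 .
\]
\end{lemma}

\begin{proof}
Drop the index $j$. If $n\ge N$ or $\alpha=0$, then $\Delta(y+1)=1$ and there is nothing to prove. Otherwise put
\[
\xi_k=\max\{1,\sqrt{r(k)/\alpha}\},\qquad V(y)=\prod_{k=1}^y\xi_k .
\]
The function $V$ is nondecreasing and convex.

Customers redraw their state into station $j$ at some total rate $\Lambda$, and $\Lambda\le\alpha$ because all speeds are at most one. Let $\Lambda'\ge0$ be the part of $\Lambda$ due to customers already at $j$. Then $y$ increases at rate $\Lambda-\Lambda'$ and decreases at rate $r(y)-\Lambda'$. By convexity and monotonicity,
\[
\cL_0V\le\alpha\big(V(y+1)-V(y)\big)-r(y)\big(V(y)-V(y-1)\big),
\]
where the last term is absent if $y=0$. With $k=y+1$, this gives
\[
-\frac{\cL_0V}{V}+\Delta(k)\ \ge\ \alpha+r(k)-\alpha\xi_k-\frac{r(k-1)}{\xi_{k-1}} .
\]
The right side equals $1$ if $k\le\alpha$, and $(\sqrt n-\sqrt\alpha)^2$ if $k>n$. If $\alpha<k\le n$, it is at least
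\[
\alpha+k-\sqrt\alpha\big(\sqrt k+\sqrt{k-1}\big)\ \ge\ k-\tfrac14\big(\sqrt k+\sqrt{k-1}\big)^2\ \ge\ \tfrac12 .
\]

It remains to use the basic inequality of the Lyapunov--Poincar\'e method \citep[cf.][]{NVM}, namely
\[
\cE(h,h)\ge\cE(V,h^2/V)=\E[(-\cL_0V/V)h^2].
\]
It holds for reversible chains because, on each edge, $(V-V')(h^2/V-h'^2/V')\le(h-h')^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:under}]
Erlang-C speeds are concave, so $\delta_j(k-1)\ge\Delta_j(k)$ for $k\ge2$. Thus
\[
\cC(\nabla f)\ge\sum_j\Delta_j(y_j)\sum_{a\text{ at }j}v_a(\nabla_af)^2 .
\]
By Theorem~\ref{thm:bochner} and \eqref{eq:palm},
\[
\E_\pi(\cL_0f)^2\ge\sum_{a,z}X_ap_a(z)\Big(\cE_{[N]\setminus a}(f_{a,z},f_{a,z})+\E_{\pi_{[N]\setminus a}}\big[\Delta_{\st(z)}(y_{\st(z)}+1)f_{a,z}^2\big]\Big).
\]
By Lemma~\ref{lem:drift} and \eqref{eq:dir}, the right side is at least $\theta\,\cE(f,f)$.
\end{proof}

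\subsection{Regime 3: Given covariances}

Gamma smoothing yields a weak Poincar\'e inequality in the sense of \citet{RW}. It is proved in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
In a network of Erlang-C stations, for every population $B$, function $f$ and $x\ge6$,
\[
\Var_{\pi_B}(f)\le C\log(2d)\big(\Theta(B)+xW(B)\big)\cE_B(f,f)+CN^3d^2e^{-x/12}\osc(f)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
\textbf{Upper bound.} Put $\beta=p_*^2/(2N^3)$ and $\eta=\beta^2/4$. Apply Lemma~\ref{lem:weak} with $x=C\ell$ for a large enough $C$. For all $B$ and $g$ we obtain
\[
\Var_{\pi_B}(g)\le K\cE_B(g,g)+\eta\osc(g)^2,\qquad K=C\log(2d)\max_{B'}\big(\Theta(B')+\ell\,W(B')\big).
\]
Let $g$ be an indicator function and $g_t=e^{t\cL_0}g$. Since $\osc(g_t)\le1$, we have $\frac d{dt}\Var(g_t)\le-\frac2K(\Var(g_t)-\eta)$. Hence
\[
\Var(g_t)\le e^{-2t/K}+\eta .
\]

Suppose that alternative (ii) of Proposition~\ref{prop:ind} holds for $B$, and let $g$ be the indicator appearing there. Projecting $g_t$ on the eigenfunction gives $\Var(g_t)\ge\beta e^{-2\gamma(B)t}$. At $t=\frac K2\log(1/\eta)$ the two bounds yield
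\[
\beta\,\eta^{K\gamma(B)}\le2\eta=\beta\,\eta^{1/2},
\]
so $\gamma(B)\ge1/(2K)$. Therefore every nonempty $B$ with $\gamma(B)<\infty$ satisfies
\[
\gamma(B)\ge\min\Big\{\frac1{2K},\ \Big(1-\frac1{2N}\Big)\min_{a\in B}\gamma(B\setminus a)\Big\}.
\]
Induction on $|B|$ gives $\gamma([N])\ge(1-\frac1{2N})^N/(2K)\ge1/(4K)$.

\textbf{Lower bounds.} For $f=\sum_j\theta_jy_j$, identity \eqref{eq:palm} gives
\[
\cE(f,f)\le\sum_a\E_\pi\big[v_a\theta_{\st(\sigma_a)}^2\big]=\sum_j\theta_j^2\,\E_\pi r_j(y_j)\le\sum_jn_j\theta_j^2 .
\]
Thus $1/\gamma\ge\Theta$.

Next fix $j$, and let $q_a$ be the stationary probability that customer $a$ is at $j$. Testing with the indicator of this event gives $\gamma q_a(1-q_a)\le\E_\pi[v_a1_{\{a\text{ at }j\}}]$. If all $q_a\le1/2$, summing over $a$ gives $\gamma m_j/2\le n_j$. Since $\gamma\le1$, we conclude that $W\le3/\gamma$.
\end{proof}

\section{Conclusion and Future Work}

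Closed multiclass networks of processor-sharing stations with nondecreasing speeds relax in time at most of order $N^2/\kappa$. Below capacity they obey the rate formula of one Erlang-C queue, and at any load their relaxation is controlled by steady-state fluctuations and delays.

Several questions remain. We do not know whether the logarithms and the maximum over subpopulations in Theorem~\ref{thm:cov} can be removed. The factor $N\log(N/p_*)$ in Corollary~\ref{cor:mix} comes from the initial Chi-square distance and is probably not sharp. Our dynamical results do not cover multiclass first-come-first-served stations, whose state includes the order of the customers. Finally, \eqref{eq:rate} allows no prefactor, so it does not capture any long-run speed-up caused by nonreversible routing.

\appendix

\section{Proofs of foundational results}\label{app:found}

\subsection{Proof of Proposition~\ref{prop:bl}}

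Solve $-\cL_0g=f-\E_\pi f$ and put $H_a=\nabla_ag$. Then $\Var_\pi(f)=\cE(f,g)=\E_\pi(\cL_0g)^2$. By \eqref{eq:dir}, the remark following it, and Theorem~\ref{thm:bochner},
\[
\Var_\pi(f)=2\cE(f,g)-\E_\pi(\cL_0g)^2\le\E_\pi\Big[2\sum_av_aF_aH_a-\cC(H)\Big].
\]
A station with $y\ge1$ customers contributes to the bracket
\[
\delta(y)\sum_a\Big[2(F_a-\bar F)(H_a-\bar H)-\delta(y-1)(H_a-\bar H)^2\Big]+r(y)\Big[2\bar F\bar H-\Delta(y)\bar H^2\Big].
\]
Bounding each term by $2st-bt^2\le s^2/b$, valid for $b>0$, proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:gamma}}

The joint density of $(\sigma,u)$ is
\[
\pi(\sigma)\prod_j\frac{u_j^{y_j+M_j}e^{-u_j}}{\Gamma(y_j+M_j+1)} .
\]
For fixed $u$, this is proportional to $\pi(\sigma)\prod_j\prod_{k\le y_j}u_j/(k+M_j)$. Comparing with \eqref{eq:pi} gives \eqref{eq:post}. The increments of the new speeds are
\begin{equation}\label{eq:postinc}
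\Delta_j^u(k)=\frac{r_j(k)+\Delta_j(k)(k+M_j-1)}{u_j}\ \ge\ \frac{r_j^u(k)}{k+M_j}\ >0 .
\end{equation}
Apply Proposition~\ref{prop:bl} to the conditional law, with $f=\sum_j\theta_jy_j$ and $F_a=\theta_{\st(\sigma_a)}$. The vector $F$ is constant on each station, so
\[
\Var(f\mid u)\le\sum_j\theta_j^2\,\E[y_j+M_j\mid u].
\]
This is the covariance bound. The density $\varphi$ of $u$ on $(0,\infty)^d$ satisfies
\[
u_iu_j\,\partial_i\partial_j\log\varphi(u)=\Cov(y_i,y_j\mid u)-1_{\{i=j\}}\E[y_j+M_j\mid u].
\]
The matrix on the right is negative semidefinite, so $\varphi$ is log-concave.

For \eqref{eq:tail}, take all $M_j=0$. By Pr\'ekopa's theorem, $u_j$ has a log-concave density, and hence a log-concave survival function. Fix $s>0$ and let $q=\Prob[u_j\ge s]\in(0,1)$. Then
\[
m_j+1=\E u_j\ge\int_0^sq^{t/s}\,dt=\frac{s(1-q)}{\log(1/q)}\ge\frac{s}{1+\log(1/q)} .
\]
Taking $s=x(m_j+1)$ gives $q\le e^{1-x}$. A Gamma variable of shape $k+1$ exceeds $k$ with probability at least $1/2$. Therefore $\pi(y_j\ge s)\le2q$. \qed

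\subsection{Proof of Proposition~\ref{prop:ind}}

At Erlang-C stations, $1/N\le v_a\le1$. If $g$ depends only on $\sigma_a$, then \eqref{eq:palm} gives
\[
\cE_B(g,g)=\min_c\E_{\pi_B}[v_a(g-c)^2]\le\Var_{\pi_B}(g).
\]
Hence $\gamma:=\gamma(B)\le1$.

Let $\gamma'=\min_a\gamma(B\setminus a)$ and
\[
b=\sum_{a,z}X_ap_a(z)\big(\E_{\pi_{B\setminus a}}f_{a,z}\big)^2 .
\]
Since $\cE_B(f,f)=\gamma$, formula \eqref{eq:dir} gives
\[
\sum_{a,z}X_ap_a(z)\Var_{\pi_{B\setminus a}}(f_{a,z})=\gamma-b .
\]

Suppose first that $b\le\gamma/(2N)$. Apply the Poincar\'e inequality of $B\setminus a$ to each $f_{a,z}$ in Theorem~\ref{thm:bochner}, and discard $\cC\ge0$. This yields $\gamma^2\ge\gamma'(\gamma-b)$, which implies (i).

Suppose now that $b>\gamma/(2N)$, and put $g_{a,z}=1_{\{\sigma_a=z\}}$. By \eqref{eq:palm} and \eqref{eq:dir},
\[
X_ap_a(z)\,\E_{\pi_{B\setminus a}}f_{a,z}=\E_{\pi_B}[v_ag_{a,z}\nabla_af]=\cE_B(f,g_{a,z})=\gamma\langle f,g_{a,z}\rangle_{\pi_B}.
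\]
There are at most $N/p_*$ pairs $(a,z)$, and each has $X_ap_a(z)\ge p_*/N$. Therefore
\[
\frac{\gamma}{2N}<b\le\gamma^2\Big(\frac N{p_*}\Big)^2\max_{a,z}\langle f,g_{a,z}\rangle_{\pi_B}^2 .
\]
Since $\gamma\le1$, this is (ii). \qed

\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

We omit $B$ from the notation and assume $\osc(f)=1$. Put $S=xW$ and $M_j=Sn_j$, so that $M_j\ge x(m_j+1)\ge6$. Let $u$ be the smoothed vector of Proposition~\ref{prop:gamma}, and let $\Phi(u)=\E[f\mid u]$. Then
\begin{equation}\label{eq:split}
\Var_\pi(f)=\E\Var(f\mid u)+\Var\Phi(u).
\end{equation}

\textbf{Step 1: The rare event.} Let $A$ be the event that $y_j>M_j$ or $u_j<M_j/2$ for some $j$. Chernoff's bound gives
\[
\Prob[u_j<M_j/2]\le e^{M_j/2}\,\E e^{-u_j}\le e^{M_j/2}2^{-M_j}\le e^{-x/6}.
\]
Together with \eqref{eq:tail}, this shows that
\begin{equation}\label{eq:rare}
\Prob[A]\le d\,(2e^{1-x}+e^{-x/6})\le2d\,e^{-x/6}.
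\end{equation}

\textbf{Step 2: The conditional variance.} Apply Proposition~\ref{prop:bl} to the law of $\sigma$ given $u$, with $F_a=\nabla_af$. These functions do not depend on $u$, and $|F_a|\le1$.

Consider a station with $k\ge1$ customers. Since $\delta_j$ is nonincreasing, $\delta_j^u(k)/\delta_j^u(k-1)\le2$ for $k\ge2$. By \eqref{eq:postinc},
\[
\frac{r_j^u(k)}{\Delta_j^u(k)}\le k\quad\text{if }k\le n_j,\qquad\frac{r_j^u(k)}{\Delta_j^u(k)}=k+M_j\quad\text{if }k>n_j .
\]
If $k\le M_j$, then $\delta_j(k)\ge1/S$ and $r_j^u(k)/\Delta_j^u(k)\le2S\,k\,\delta_j(k)$. The station then contributes at most $2S\delta_j(k)\sum_{a\text{ at }j}F_a^2$. If $k>M_j$, it contributes at most $2\sum_{a\text{ at }j}F_a^2\le2k$. Averaging over $u$ gives
\begin{equation}\label{eq:cond}
\E\Var(f\mid u)\le2S\,\cE(f,f)+2N\,\Prob[A].
\end{equation}

\textbf{Step 3: The smoothed function.} The vector $\hat u=(u_j/\sqrt{M_j})_j$ has a log-concave density. Since $\Cov(u)=\Cov(y)+\diag(m_j+M_j+1)$, we have $\|\Cov(\hat u)\|_{\rm op}\le2+\Theta/S$. By Proposition~\ref{prop:kls},
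\begin{equation}\label{eq:smooth}
\Var\Phi(u)\le J\ \E\sum_jM_j(\partial_j\Phi)^2,\qquad J=C_0\log(2d)\,(2+\Theta/S).
\end{equation}

Differentiating the conditional law gives $\partial_j\Phi=\Cov(f,y_j\mid u)/u_j$. By the Cauchy--Schwarz inequality and the covariance bound of Proposition~\ref{prop:gamma},
\[
\sum_jM_j(\partial_j\Phi)^2\le\Var(f\mid u)\,\E[R\mid u],\qquad R=\max_j\frac{M_j(y_j+M_j)}{u_j^2}.
\]
Outside $A$ we have $R\le8$. For $k=y_j+M_j\ge6$,
\[
\E[u_j^{-4}\mid\sigma]=\frac1{k(k-1)(k-2)(k-3)}\le\frac4{k^4},
\]
so $\E R^2\le4d$. Using $\Var(f\mid u)\le1$ on the contribution of $A$, we obtain
\begin{equation}\label{eq:grad}
\E\sum_jM_j(\partial_j\Phi)^2\le8\,\E\Var(f\mid u)+2\sqrt{d\,\Prob[A]} .
\end{equation}

\textbf{Step 4: Conclusion.} Combining \eqref{eq:split}, \eqref{eq:cond}, \eqref{eq:smooth} and \eqref{eq:grad},
\[
\Var_\pi(f)\le(1+8J)\big(2S\,\cE(f,f)+2N\,\Prob[A]\big)+2J\sqrt{d\,\Prob[A]} .
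\]
The coefficient of $\cE(f,f)$ is at most $C\log(2d)(S+\Theta)$. Also $\Theta\le\E\sum_jy_j^2\le N^2$, so $J\le CdN^2$. By \eqref{eq:rare}, the remaining terms total at most $CN^3d^2e^{-x/12}$. \qed

\section{Proof of finite-time statistics and sampling results}\label{app:cor}

\subsection{Proof of Corollaries~\ref{cor:mix} and~\ref{cor:stat}}

At Erlang-C stations, $1\le w\le N!$. Thus
\begin{equation}\label{eq:pimin}
\pi(\sigma)\ge N^{-N}\prod_ap_a(\sigma_a)\ge(p_*/N)^N .
\end{equation}
Every initial law therefore has $\chi(\pi_0,\pi)\le(N/p_*)^{N/2}$, and Corollary~\ref{cor:mix} follows from \eqref{eq:rate}. Corollary~\ref{cor:stat} follows from \eqref{eq:rate}, \eqref{eq:cs} and \eqref{eq:tail}. \qed

\subsection{Proof of Corollary~\ref{cor:fpras}}

Give each customer $a$ of class $i$ the state space $\{j:D_{ij}>0\}$ and the law $p_a(j)=D_{ij}/D_i$. Counting the labelings of a matrix $x$ shows that
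\[
G=Z_{[N]}\prod_i\frac{D_i^{N_i}}{N_i!}.
\]
We use the standard reduction from counting to sampling \citep{JVV}. By \eqref{eq:palm},
\[
\frac1{Z_{[N]}}=\prod_{a=1}^N\E_{\pi_{[a]}}v_a,
\]
and each factor lies in $[1/N,1]$. It suffices to estimate each factor with additive error $\varepsilon/(4N^2)$, where we may assume $\varepsilon\le1$.

To sample from $\pi_{[a]}$, run the regularized network from the configuration in which each customer is at its most likely station. By the first inequality in \eqref{eq:pimin}, this configuration has stationary probability at least $(Nd)^{-N}$. By Theorem~\ref{thm:any}, the total variation error is below $\varepsilon/(16N^2)$ at time
\[
t=CN^2\big(N\log(2Nd)+\log(1/\varepsilon)\big).
\]
The simulation takes a Poisson number of steps with mean $at\le Nt$. Each step picks a customer $b$ uniformly and, with probability $v_b$, redraws its station from $p_b$. Capping the number of steps at $10Nt$ and using finite-precision random choices add total variation error at most $\varepsilon/(16N^2)$.

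By Hoeffding's inequality, $O(N^4\varepsilon^{-2}\log(2N/\zeta))$ independent runs estimate one factor to the required accuracy with probability at least $1-\zeta/N$. A union bound over the $N$ factors completes the proof. \qed

\end{document}
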